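\documentclass[12pt]{amsart}
\usepackage{url,cite,hyperref,amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\dr}{\textup{dr}}
\newcommand{\Alt}{\textup{Alt}}
\newcommand{\Ad}{\textup{Ad}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mz}{\mathcal{Z}}

\numberwithin{equation}{section}

\title[Decomposition rank of elementary amenable groups]{Finite decomposition rank does not characterize virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

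\begin{abstract}
We construct finitely generated elementary amenable groups that are not virtually nilpotent and whose C*-algebras have decomposition rank one. This disproves a conjecture of Eckhardt and Wu. The groups can be chosen (locally finite)-by-cyclic. They can also be chosen to contain any given finitely generated, residually finite solvable group.
\end{abstract}
\maketitle

\section{Introduction}
Decomposition rank \cite{KW} and nuclear dimension \cite{WZ} are two versions of covering dimension for nuclear C*-algebras. Their definitions are nearly the same, but the first is much more restrictive, since a C*-algebra of finite decomposition rank is strongly quasidiagonal. For group C*-algebras one would like to read off either condition from the group.

Eckhardt and McKenney \cite{EM} proved that finitely generated nilpotent groups have C*-algebras of finite nuclear dimension. With Gillaspy they later obtained finite decomposition rank for all finitely generated virtually nilpotent groups \cite{EGM}. For nuclear dimension the list of examples has kept growing. It includes the lamplighter group \cite{HW} and all virtually polycyclic groups \cite{EW}, and there are now general criteria for non-simple algebras \cite{OAI}. For decomposition rank the results beyond polynomial growth have been negative: the rank is infinite for the wreath products treated in \cite{CDE,EW}, and for every group $\Z^d\rtimes\Z$ that is not virtually nilpotent \cite{E15}. This led Eckhardt and Wu to the following statement.

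\begin{conjecture}[{\cite[Conjecture B]{EW}}]
Let $G$ be a finitely generated elementary amenable group. Then $C^*(G)$ has finite decomposition rank if and only if $G$ is virtually nilpotent.
\end{conjecture}

We show that the conjecture is false (Theorem \ref{thm:main} and Corollary \ref{cor:conj}). There is a finitely generated (locally finite)-by-cyclic group that contains every finite group and whose C*-algebra has decomposition rank one. Moreover, \emph{every} finitely generated, residually finite solvable group embeds in a finitely generated elementary amenable group whose C*-algebra has decomposition rank one. In particular the lamplighter group, the lattices of Sol, the groups $BS(1,n)$ and $\Z\wr\Z$ all occur as subgroups.

Here is the plan of the proof. We take our strategy from \cite{EM}. There a nilpotent group is written as $N\rtimes\Z$ and its C*-algebra is cut into fibers over the center. On a fiber where $N$ generates a simple algebra, an infinite twisted conjugacy class shows that $\Z$ acts strongly outerly, and theorems of Matui and Sato give finite decomposition rank. On the other fibers one has a Rokhlin-type property, which yields only finite nuclear dimension. We apply the first argument to groups $G=N\rtimes\Z$ designed so that there is a single piece to apply it to, namely the augmentation ideal $I$ of $C^*(N)$.

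In Section \ref{sec:groups} we build $N$ from iterated wreath products, in the manner of Hall's universal locally finite group \cite{Hall}. The main difficulty is to make $G$ finitely generated. For this we adapt the commutator trick of B.~H. and H.~Neumann \cite{NN}. In Section \ref{sec:ideal} we show that $I$ is simple, $\mz$-stable and of real rank zero, with a unique trace. (Simplicity of the algebraic augmentation ideal of Hall's group goes back to \cite{BHPS}.) The argument of \cite{EM} then bounds the decomposition rank of the ideal in
\begin{equation}\label{eq:ext}
0\to I\rtimes\Z\to C^*(G)\to C(\T)\to 0.
\end{equation}
This is not yet enough, as the Toeplitz algebra shows. In Section \ref{sec:main} we use strong outerness a second time, to obtain Rokhlin towers. The interpolation technique of Berg \cite{Berg}, in the form used by Herman and Ocneanu \cite{HO} and Kishimoto \cite{Kis98}, turns these towers into a quasicentral approximate unit of projections for (\ref{eq:ext}).

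\section{Preliminaries}\label{sec:prelim}
We use \cite{BO} as a general reference for group C*-algebras and crossed products. All groups are discrete and countable.

\subsection{Facts about Wreath Products}
Let $Q$ be a group and $\Omega$ a finite set with $|\Omega|\geq5$. We call $Q^\Omega$ the \textbf{base} and $\Alt(\Omega)$ the \textbf{top} of $Q\wr\Alt(\Omega)=Q^\Omega\rtimes\Alt(\Omega)$. This group acts faithfully on $Q\times\Omega$. A base element $b$ sends $(q,\omega)$ to $(b(\omega)q,\omega)$, and the top permutes the second coordinate. The \textbf{support} of an element is the set of $\omega$ such that it moves a point of $Q\times\{\omega\}$. Elements with disjoint supports commute.

We write $\delta(q)$ for the constant base element with value $q$. It commutes with the top. The center of $Q\wr\Alt(\Omega)$ is $\delta(Z(Q))$.

\begin{lemma}\label{lem:wreath}
Let $Q$ be perfect. Then $W=Q\wr\Alt(\Omega)$ is perfect, and every proper normal subgroup of $W$ lies in the base. In particular, $W$ acts trivially on every set with fewer than $|\Omega|$ points.
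\end{lemma}
\begin{proof}
Both the base and the top are perfect. Suppose that a normal subgroup $M$ contains an element $x$ whose image in the top moves $\omega$. The double commutators $[[x,a],a']$, with $a,a'$ base elements supported at $\omega$, generate the copy of $[Q,Q]=Q$ at $\omega$. So $M$ contains the base, and $M=W$ because $\Alt(\Omega)$ is simple. It follows that the top acts faithfully in any non-trivial action of $W$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:seed}
Let $H_1$ be finitely generated, residually finite and amenable. Then $[H_1,H_1]$ embeds in a finitely generated, residually finite, amenable, perfect group $Q_0$ with trivial center. The group $Q_0$ is a quotient of a subgroup of $H_1\wr\Alt(5)$.
\end{lemma}
\begin{proof}
For $i\neq j$ let $d_x^{ij}$ be the base element with $x$ at $i$, with $x^{-1}$ at $j$, and with $1$ elsewhere. Let $Q$ be generated by $\Alt(5)$ and the $d_x^{12}$, where $x$ runs over a finite generating set of $H_1$. For these $x$ all the $d_x^{ij}$ are conjugate in $Q$, and $d_x^{32}=d_x^{12}(d_x^{13})^{-1}$ is a commutator. So $Q$ is perfect.

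The element $[d_x^{12},d_y^{13}]$ is $[x,y]$ in the first coordinate and is trivial elsewhere. Conjugating by the $d_x^{12}$, we see that $Q$ contains $[H_1,H_1]$ in the first coordinate. This copy meets $Z(Q)$ trivially, as central elements are constant.

Put $Q_0=Q/Z(Q)$. A perfect group modulo its center has trivial center (Gr\"un's lemma). A non-central element of $Q$ stays non-central in some finite quotient, so $Q_0$ is residually finite.
\end{proof}

\subsection{C*-facts}
We write $\dr(A)$ for the decomposition rank of $A$, $\mz$ for the Jiang--Su algebra, and $\precsim$ for Cuntz subequivalence. We will not need the definition of decomposition rank, only the following two properties.

\begin{theorem}[{\cite[Corollary 3.9 and Proposition 6.1]{KW}}]\label{thm:KW}
Decomposition rank is invariant under stable isomorphism. If an ideal $J\subseteq A$ has an approximate unit of projections that is quasicentral in $A$, then $\dr(A)=\max\{\dr(J),\dr(A/J)\}$.
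\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{HiOr}}]\label{thm:HO}
Let $B\neq\C$ be unital, separable, simple and nuclear. Suppose that for every $n$, every non-zero $a\in B_+$, every finite $X\subseteq B$ and every $\varepsilon>0$ there is a completely positive contractive order zero map $\psi:M_n\to B$ such that $1-\psi(1)\precsim a$ and $\|[\psi(y),x]\|\leq\varepsilon\|y\|$ for $x\in X$, $y\in M_n$. Then $B$ is $\mz$-stable.
\end{theorem}

\begin{definition}
Let $\mathcal{C}$ be the class of unital, separable, simple, nuclear, $\mz$-stable C*-algebras that satisfy the universal coefficient theorem (UCT) and have a unique tracial state $\tau$. An automorphism $\beta$ of $B\in\mathcal{C}$ is \textbf{strongly outer} if no non-zero power of $\beta$ extends to an inner automorphism of $\pi_\tau(B)''$.

It has the \textbf{Rokhlin property} if, for every $\ell\geq2$, there are projections $e_0,\dots,e_{\ell-1}$ and $f_0,\dots,f_\ell$ in the central sequence algebra $B_\omega\cap B'$ that sum to $1$ and satisfy $\beta(e_i)=e_{i+1}$ for $i<\ell-1$ and $\beta(f_j)=f_{j+1}$ for $j<\ell$. In that case also $\beta(e_{\ell-1}+f_\ell)=e_0+f_0$.
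\end{definition}

The next theorem combines work of many authors.

\begin{theorem}\label{thm:known}
Let $B\in\mathcal{C}$ and let $\beta$ be a strongly outer automorphism of $B$.
\begin{enumerate}
\item[(i)] $B$ has stable rank one and $\dr(B)\leq1$. If $\tau(K_0(B))$ is dense in $\R$, then $B$ has real rank zero.
\item[(ii)] $B\rtimes_\beta\Z\in\mathcal{C}$.
\item[(iii)] If $B$ has real rank zero and $\beta$ is approximately inner, then $\beta$ has the Rokhlin property.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The statements on stable and real rank are due to R\o rdam \cite{Ror}. The trace is quasidiagonal by \cite{TWW}. Hence $\dr(B)\leq3$ by \cite{MS14b}, and $\dr(B)\leq1$ by \cite{BBSTWW}.

(ii) The crossed product is simple by \cite{Kis81}, has a unique trace by \cite{Bed} and satisfies the UCT by \cite{RS}. It is $\mz$-stable by \cite[Corollary 4.11]{MS14a}.

(iii) By (i) and \cite{Win}, $B$ has tracial rank zero. By \cite{Lin04} it is then an AH algebra with slow dimension growth. For such an algebra, strong outerness is equivalent to the tracial Rokhlin property \cite{OP}. Matui \cite[Section 4]{Mat}, extending \cite{Kis98}, showed that this gives the Rokhlin property when $\beta$ is approximately inner.
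\end{proof}

\begin{lemma}\label{lem:path}
Let $I$ be a simple C*-algebra of real rank zero and stable rank one. Let $d,b,b'\in I$ be projections such that $d\leq b$, $d\leq b'$, and $b,b'$ are Murray--von Neumann equivalent. Then there is an $8$-Lipschitz path of projections $\gamma:[0,1]\to I$ from $b$ to $b'$ with $\gamma(\theta)\geq d$ for all $\theta$.
\end{lemma}
\begin{proof}
We may assume $b\neq d$. By cancellation, $b-d$ and $b'-d$ are conjugate by a unitary $v$ in the unitization of $(1-d)I(1-d)$. By stable rank one \cite{Rie}, we can multiply $v$ by a unitary of the full corner $(b-d)I(b-d)$ to make its $K_1$-class zero, and then $v$ is connected to the identity. By \cite{Lin93}, $v$ is a limit of unitaries with finite spectrum. So $v=e^{ih}e^{ih'}$ with $h,h'$ self-adjoint and $\|h\|+\|h'\|\leq4$. Put $\gamma(\theta)=d+\Ad(e^{i\theta h}e^{i\theta h'})(b-d)$.
\end{proof}

\section{Construction of the groups}\label{sec:groups}
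The operator algebraic arguments use only the following properties of $N$.

\begin{definition}\label{def:rich}
An amenable group $N$ is \textbf{rich} if the following hold for every finitely generated subgroup $K\leq N$.
\begin{enumerate}
\item[(R1)] $N$ is generated by involutions, and any two embeddings of a finite group into $N$ are conjugate.
\item[(R2)] Every finite group has a copy in $N$ that commutes with $K$ and meets $K$ trivially.
\item[(R3)] For every finite $T\subseteq K\setminus\{1\}$ and every $j\geq1$ there are finite elementary abelian $2$-groups $V\leq E\leq N$, with $|V|=2^j$, such that $K$ normalizes $E$, $K$ commutes with $V$, $K\cap V=\{1\}$, and each $g\in T$ fixes at most $2^{-j}|E|$ characters of $E$.
\end{enumerate}
An automorphism is \textbf{locally inner} if on each finite set it agrees with some inner automorphism.
\end{definition}

Fix a finitely generated, residually finite, amenable, perfect group $Q_0$ with trivial center. We define groups $Q_n$, with these same five properties, by recursion. Given $Q_n$, we will choose a finite quotient $F_n$ of $Q_n$ and an even integer $k_n$. We then put $[k_n]=\{1,\dots,k_n\}$ and
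\begin{equation*}
\Omega_n=F_n\times[k_n],\qquad Q_{n+1}=Q_n\wr\Alt(\Omega_n).
\end{equation*}
Let $\rho(g)$ be left translation by $g\in Q_n$ on the first coordinate of $\Omega_n$. It is an even permutation because $k_n$ is even. We embed $Q_n$ in $Q_{n+1}$ by
\begin{equation*}
\varphi_n(g)=\delta(g)\rho(g).
\end{equation*}
Let $D_n$ be the copy of $\Alt(k_n)$ in the top that acts on the second coordinate of $\Omega_n$. It commutes with $\varphi_n(Q_n)$. Having trivial center, it meets $\varphi_n(Q_n)$ trivially.

The choices are as follows. Let $\nu_n-4$ be the minimal number of generators of $Q_n$, and put $m_n=2^{\nu_n+3}+1$. Take $k_n$ even and larger than both $m_n$ and $n$. Let $F_0$ be trivial. For $n\geq1$ let
\begin{equation}\label{eq:Fn}
F_n=\big(P\wr\Alt(\Omega_{n-1})\big)/\textup{center},
\end{equation}
where $P$ is a finite quotient of $Q_{n-1}$. Since $Q_n$ has trivial center, we can make any given finite subset of $Q_n\setminus\{1\}$ survive in $F_n$ by taking $P$ large enough. We may therefore arrange that every non-trivial element of
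\begin{equation*}
L=\bigcup_nQ_n
\end{equation*}
has non-trivial image in $F_n$ for all large $n$.

\begin{lemma}\label{lem:Lrich}
The group $L$ is rich.
\end{lemma}
\begin{proof}
It is a union of amenable groups, hence amenable. By Lemma \ref{lem:wreath}, $Q_{n+1}$ is generated by the conjugates of any involution in its top.

Let $W\leq Q_n$ be a finite subgroup that injects into $F_n$, so that $\rho(W)$ acts freely on $\Omega_n$. Choose orbit representatives $\omega_i$, and define a base element $b$ by $b(\rho(w)\omega_i)=w$. Then $b^{-1}\varphi_n(w)b=\rho(w)$ for all $w\in W$. Two free actions of a finite group on $F_n$ are conjugate by a permutation of $F_n$, and this permutation acts evenly on $\Omega_n$. So two embeddings of a finite group into $L$ are conjugate in $Q_{n+1}$ for all large $n$. This proves (R1).

The groups $D_n$ give (R2).

For (R3), choose $n\geq1$ so that $K\leq Q_n$, the set $T$ survives in $F_n$, and $\Alt(k_n)$ has an elementary abelian subgroup $V$ of order $2^j$. Let $E=V^{F_n}\leq\Alt(\Omega_n)$, where the factor at $f$ acts on $\{f\}\times[k_n]$. Identify $V$ with the diagonal, which lies in $D_n$. The group $K$ translates the factors of $E$. An element of $T$ has at most $|F_n|/2$ orbits on $F_n$, so it fixes at most $|V|^{|F_n|/2}\leq2^{-j}|E|$ characters.
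\end{proof}

Finite generation will come from the next lemma.

\begin{lemma}\label{lem:gen}
For each $n\geq1$ there is $c_n\in Q_{n+1}$ that commutes with $Q_{n-1}$ and satisfies $\la Q_n,c_nQ_nc_n^{-1}\ra=Q_{n+1}$.
\end{lemma}
\begin{proof}
Write $F,k,\Omega,\varphi$ for $F_n,k_n,\Omega_n,\varphi_n$, and write $D,\nu,m$ for $D_{n-1},\nu_{n-1},m_{n-1}$. Let $A$ be the image of $Q_{n-1}$ in $F$. The group $D$ injects into $F$, where it commutes with $A$ and meets $A$ trivially. In particular $A\neq F$.

We note first that
\begin{equation}\label{eq:core}
\bigcap_{f\in F}f^{-1}Af=\{1\}.
\end{equation}
Indeed, the preimage of this intersection in $P\wr\Alt(\Omega_{n-1})$ is a proper normal subgroup contained in $\delta(P)\Alt(\Omega_{n-1})$. By Lemma \ref{lem:wreath} it lies in $\delta(P)$. A normal subgroup that consists of constants is central, so (\ref{eq:core}) follows from (\ref{eq:Fn}).

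Let $y\in D$ be an $m$-cycle. The group $A\times\la y\ra$ acts freely on $F$ by left translation. So there is a union $U$ of cosets $Af$, with $1\in U$, such that $F$ is the disjoint union of the sets $y^iU$, $i\in\Z/m\Z$. Let $Y$ be the set of $A$-orbits in $U\times[k]$. We define two subgroups of $Q_{n+1}$, both supported on $U\times[k]$.
\begin{itemize}
\item $R_0\cong A\wr\Alt(Y)$ consists of the permutations of $U\times[k]$ that commute with $A$ and induce an even permutation of $Y$. It is perfect, so it lies in $\Alt(\Omega)$.
\item $R_1\cong D^Y$ consists of the base elements supported on $U\times[k]$ that take values in $D$ and are constant on $A$-orbits.
\end{itemize}
Both commute with $\varphi(Q_{n-1})$. They generate a perfect group $R\cong(A\times D)\wr\Alt(Y)$, which has a generating family $x_1,\dots,x_\nu$.

The conjugates $\varphi(y)^iR\varphi(y)^{-i}$ have disjoint supports, so they generate a direct product $R^{\Z/m\Z}$. This product commutes with $\varphi(Q_{n-1})$, and $\varphi(y)$ acts on it by the shift. Let $c_n=c$ be the element of the product that has $x_i$ at position $2^i$, for $1\leq i\leq\nu$, and $1$ elsewhere. Put $\Gamma=\la\varphi(Q_n),c\varphi(Q_n)c^{-1}\ra$. We show in four steps that $\Gamma=Q_{n+1}$.

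\medskip\noindent\textbf{Step 1: $R\leq\Gamma$.}
For $b=2^{\nu+1}$ and $b=2^{\nu+2}$, the element $\gamma_b=c\varphi(y)^bc^{-1}\varphi(y)^{-b}$ lies in $\Gamma$, and so do its shifts. It has $x_i$ at position $2^i$, has $x_i^{-1}$ at position $2^i+b$, and is trivial elsewhere.

Let $i\neq j$. Shift $\gamma_{2^{\nu+1}}$ by $-2^i$ and shift $\gamma_{2^{\nu+2}}$ by $-2^j$. A position at which both are non-trivial gives a congruence
\begin{equation*}
2^u-2^i+\epsilon2^{\nu+1}\equiv2^v-2^j+\epsilon'2^{\nu+2}\pmod m,
\end{equation*}
with $1\leq u,v\leq\nu$ and $\epsilon,\epsilon'\in\{0,1\}$. We have $|2^u-2^i-2^v+2^j|<2^{\nu+1}$ and $m>2^{\nu+3}$. So the congruence is an equality and $\epsilon=\epsilon'=0$. Then $2^u+2^j=2^v+2^i$, which forces $u=i$ and $v=j$. Thus the only such position is $0$, and the commutator of the two shifts is $[x_i,x_j]\in R$.

These shifts also show that each $x_i$ normalizes $\Gamma\cap R$. Hence $\Gamma\supseteq[R,R]=R$.

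\medskip\noindent\textbf{Step 2: $\Alt(\{1\}\times[k])\leq\Gamma$.}
Conjugation by $\varphi(g)$ and by $\rho(g)$ agree on the top. So $\rho(Q_n)$ normalizes $\Gamma\cap\Alt(\Omega)$.

For $X\subseteq F$ and $\pi\in\Alt(k)$, let $\pi_X$ act by $\pi$ on $\{f\}\times[k]$ for each $f\in X$, and trivially elsewhere. Call $X$ good if $\pi_X\in\Gamma$ for all $\pi$. Left translates of good sets are good. Intersections of good sets are good, because $[\pi_X,\pi'_{X'}]=[\pi,\pi']_{X\cap X'}$ and $\Alt(k)$ is perfect.

By Step 1, $Af$ is good for $f\in U$, and hence so is $f^{-1}Af$. Since $y$ commutes with $A$, every conjugate of $A$ has this form. By (\ref{eq:core}), the set $\{1\}$ is good.

\medskip\noindent\textbf{Step 3: $\Alt(\Omega)\leq\Gamma$.}
The alternating groups on two intersecting sets, each with at least three points, generate the alternating group on the union. So there is a largest set $\Sigma\supseteq\{1\}\times[k]$ with $\Alt(\Sigma)\leq\Gamma$. If $\sigma$ lies in $R_0$ or in $\rho(Q_n)$ and $\sigma\Sigma$ meets $\Sigma$, then $\sigma\Sigma=\Sigma$.

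The group $R_0$ is generated by elements supported on at most three $A$-orbits. Each of these fixes a point of $\{1\}\times[k]$, so $R_0$ preserves $\Sigma$. As $R_0$ is transitive on $U\times[k]$, we get $|\Sigma|\geq|\Omega|/m$.

The translates of $\Sigma$ under $\rho(Q_n)$ are equal or disjoint, so there are at most $m$ of them. Since $m<|\Omega_{n-1}|$, Lemma \ref{lem:wreath} shows that $Q_n$ fixes $\Sigma$. Therefore $\Sigma=\Omega$.

\medskip\noindent\textbf{Step 4: $\Gamma$ contains the base.}
By Step 3 we have $\delta(Q_n)\leq\Gamma$. Let $O\in Y$, and choose $\sigma\in\Alt(\Omega)$ so that $O\cap\sigma O$ is a single point $\omega$. Take commutators of elements of $R_1$ supported on $O$ with their conjugates by $\sigma$. This shows that $\Gamma$ contains the copy of $[D,D]=D$ at $\omega$. The normal closure of $D$ in $Q_n$ is $Q_n$, by Lemma \ref{lem:wreath}. Conjugating by $\delta(Q_n)$ and then by the top, we obtain the whole base.
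\end{proof}

\begin{theorem}\label{thm:groups}
There are a rich group $N\supseteq Q_0$ and a locally inner automorphism $\alpha$ of $N$ such that $G=N\rtimes_\alpha\Z$ is finitely generated and no non-zero power of $\alpha$ is inner. Every finitely generated subgroup of $N$ embeds in some $Q_n$.
\end{theorem}
\begin{proof}
Put $w_0=1$ and $w_n=c_1c_2\cdots c_n\in Q_{n+1}$. Since $c_{n+1}$ commutes with $Q_n$, the formula $\alpha(g)=w_ngw_n^{-1}$, for $g\in Q_n$, defines an injective endomorphism of $L$. As $w_{n-1}\in Q_n$, Lemma \ref{lem:gen} gives
\begin{equation*}
\la Q_n,\alpha(Q_n)\ra=w_{n-1}\la Q_n,c_nQ_nc_n^{-1}\ra w_{n-1}^{-1}=Q_{n+1}\qquad(n\geq1).
\end{equation*}
So the ascending HNN extension $G=\la L,t\mid tgt^{-1}=\alpha(g),\ g\in L\ra$ is generated by $t$ and the finitely generated group $Q_1$.

We have $G=N\rtimes\la t\ra$, where $N=\bigcup_jt^{-j}Lt^j$ is an increasing union of copies of $L$. Richness passes to such unions. We keep the name $\alpha$ for conjugation by $t$ on $N$. On $t^{-j}Q_nt^j$ it agrees with conjugation by $t^{-j}w_nt^j$, so it is locally inner.

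If a non-zero power of $\alpha$ were inner, then $G$ would contain $N\times\Z$ with finite index. Then $N$ would be finitely generated, and so would embed in some $Q_n$. This contradicts (R2) with $K=N$.
\end{proof}

\section{The augmentation ideal}\label{sec:ideal}
In this section $N$ is a rich group, $\tau$ is the canonical trace of $C^*(N)$, and $I$ is the kernel of the trivial representation. For a character $\chi$ of a finite elementary abelian $2$-group $E\leq N$, let $e_\chi\in C^*(E)$ be the corresponding minimal projection. We write $e_E$ for the projection of the trivial character. By (R1), every automorphism of $E$ is a conjugation in $N$. Therefore
\begin{equation}\label{eq:equiv}
\text{the projections $e_\chi$ with $\chi\neq1$ are unitarily equivalent in $C^*(N)$.}
\end{equation}
All involutions of $N$ are conjugate. We fix one of them, $s$, and put $p=(1-s)/2\in I$ and $B=pC^*(N)p=pIp$.

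\begin{lemma}\label{lem:simple}
Every non-trivial unitary representation of $N$ is faithful on $C^*(N)$. In particular $I$ is simple, $N$ has no proper subgroup of finite index, and all non-trivial conjugacy classes of $N$ are infinite.
\end{lemma}
\begin{proof}
Let $\pi$ be non-trivial. By (R1) it is non-trivial on every involution. Given a finite non-empty set $T\subseteq N\setminus\{1\}$, apply (R3) with $K=\la T\ra$ and $2^j>|T|$. There is then a character $\chi\neq1$ of $E$ that is fixed by no element of $T$. Since $\pi$ is non-trivial on $E$, (\ref{eq:equiv}) gives $\pi(e_\chi)\neq0$. A unit vector $\xi$ in the range of $\pi(e_\chi)$ satisfies $\la\pi(g)\xi,\xi\ra=0$ for all $g\in T$.

Thus $\tau$ is a weak* limit of vector states of $\pi$. As $N$ is amenable, $\tau$ is faithful, and so is $\pi$. It follows that $I$ is the only non-zero proper ideal of $C^*(N)$.

By (R2), $N$ is infinite, so it has no non-trivial finite dimensional representation and no proper subgroup of finite index. An element with finite conjugacy class is therefore central. The center is trivial by (R3).
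\end{proof}

\begin{lemma}\label{lem:trace}
The algebra $B$ has a unique tracial state.
\end{lemma}
\begin{proof}
Since $p$ is full in $I$, a tracial state on $B$ extends to a trace $\phi$ on the Pedersen ideal of $I$. This is an ideal of $C^*(N)$ that contains $p$. We rescale so that $\phi(p)=1/2$. Then $\phi(1-x)=1$ for every involution $x$. If $\chi\neq1$ is a character of an elementary abelian $2$-group $E$, then
\begin{equation}\label{eq:echi}
\phi(e_\chi)=\frac1{|E|}\sum_{x\in E}\chi(x)\phi(x-1)=-\frac1{|E|}\sum_{x\neq1}\chi(x)=\frac1{|E|}.
\end{equation}

Let $g\in N\setminus\{1\}$. Writing $g$ as a product of $M$ conjugates of $s$ and telescoping, we get $1-g=2\sum_{i=1}^Ma_ipb_i$ with $a_i,b_i\in N$. Apply (R3) to $T=\{g\}$ and to the group $K$ generated by $s$, $g$ and the $a_i,b_i$. The projection $e_E$ commutes with $K$, and $e_E\leq e_V$. By (\ref{eq:echi}) for the group $\la s\ra\times V$,
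\begin{equation*}
|\phi((1-g)e_E)|\leq2\sum_{i=1}^M|\phi(pe_Eb_ia_i)|\leq2M\phi(pe_V)=M2^{-j}.
\end{equation*}
For $\chi\neq1$ we have $|\phi(ge_\chi)|\leq1/|E|$, and $\phi(ge_\chi)=0$ unless $g$ fixes $\chi$. Summing $\phi((1-g)e_\chi)$ over all characters of $E$ gives
\begin{equation*}
|\phi(1-g)-1|\leq M2^{-j}+|E|^{-1}+2^{-j}\leq(M+2)2^{-j}.
\end{equation*}
Since $j$ is arbitrary, $\phi(1-g)=1=\tau(1-g)$. The span of the elements $1-g$ contains $p\C[N]p$, which is dense in $B$. So $\phi=\tau$ on $B$.
\end{proof}

\begin{lemma}\label{lem:zstable}
The algebra $B$ is $\mz$-stable.
\end{lemma}
\begin{proof}
We begin with a supply of matrix units. Let $K\ni s$ be finitely generated, let $n\geq2$, and let $V$ be a non-trivial finite elementary abelian $2$-group. By (R2) there is a copy of $V^n\rtimes\la u\ra$, where $u$ has order $n$ and shifts the factors, that commutes with $K$ and meets $K$ trivially. Put $E=V^n$.

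Choose one character from each free $\la u\ra$-orbit of characters of $E$, and let $f$ be the sum of the corresponding projections $e_\chi$. The elements $v_{ij}=u^{i-1}fu^{1-j}$, for $1\leq i,j\leq n$, are matrix units that commute with $K$. They satisfy
\begin{equation}\label{eq:units}
v_{ii}\in C^*(E),\qquad pv_{11}\neq0,\qquad\tau\Big(1-\sum_iv_{ii}\Big)\leq n/|V|.
\end{equation}
The last estimate holds because each non-trivial power of $u$ fixes at most $|V|^{n-1}$ characters.

Now let $a\in B_+$ be non-zero. As $B$ is unital and simple, $p=\sum_{i=1}^Mx_iax_i^*$ for some $M\geq2$ and $x_i\in B$. By approximation there are a finitely generated group $K\ni s$, a positive element $a'\in pC^*(K)p$ with $a'\precsim a$, and elements $y_i\in pC^*(K)p$ with $p=\sum_{i=1}^My_ia'y_i^*$. Take $M\times M$ matrix units $v_{ij}$ as above, with associated group $E$. For $x=\sum_iy_iv_{1i}\in B$ we have $xa'x^*=pv_{11}$. Hence $pv_{11}\precsim a$.

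Let $n\geq2$, and let $K'$ be any finitely generated group containing $K$ and $E$. Take $n\times n$ matrix units $v'_{ij}$ that commute with $K'$, with associated group $E'$. By (\ref{eq:units}) we can arrange that $f'=1-\sum_iv'_{ii}$ has trace less than $\tau(pv_{11})$.

The group $\la s,E,E'\ra$ is elementary abelian. Both $pf'$ and $pv_{11}$ are sums of projections of non-trivial characters of this group, and the first sum has fewer terms. By (\ref{eq:equiv}), $pf'\precsim pv_{11}\precsim a$.

The matrix units $pv'_{ij}$ thus define a $*$-homomorphism $\psi:M_n\to B$ that commutes with $pC^*(K')p$ and satisfies $p-\psi(1)\precsim a$. The algebras $pC^*(K')p$ have dense union in $B$, so Theorem \ref{thm:HO} applies.
\end{proof}

\begin{theorem}\label{thm:ideal}
The ideal $I$ is simple, with real rank zero and stable rank one. For every non-zero projection $r\in I$ we have $rIr\in\mathcal{C}$.
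\end{theorem}
\begin{proof}
The algebra $C^*(N)$ is nuclear and satisfies the UCT \cite{Tu}, and so the same is true of $I$ and $B$. By the three lemmas above, $B\in\mathcal{C}$. It has non-zero projections of arbitrarily small trace. So it has real rank zero and stable rank one, by Theorem \ref{thm:known}(i). Finally, $I$ and $rIr$ are stably isomorphic to $B$. Real rank zero, stable rank one, $\mz$-stability, the UCT and uniqueness of the trace up to a scalar are all invariant under stable isomorphism.
\end{proof}

\section{Main Result}\label{sec:main}
We keep the notation of Section \ref{sec:ideal}. Let $\alpha$ be a locally inner automorphism of $N$ with no non-zero inner power. On $C^*(N)$ it is a pointwise limit of inner automorphisms. So every projection $r\in I$ is equivalent to $\alpha(r)$. By stable rank one there is then a unitary $u\in C^*(N)$ with $u\alpha(r)u^*=r$.

The outerness argument in the next lemma is modeled on \cite[Section 4]{EM}.

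\begin{lemma}\label{lem:outer}
For any such $r\neq0$ and $u$, the automorphism $\beta=\Ad u\circ\alpha$ of $rIr$ is strongly outer and has the Rokhlin property.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:simple}, the group von Neumann algebra $M$ of $N$ is a factor. The weak closure of $rIr=rC^*(N)r$ in its tracial representation is $rMr$. An automorphism of a factor that fixes $r$ and is inner on the corner is itself inner. So if $\beta^k$ is inner on $rMr$, then $\alpha^k=\Ad v$ for some unitary $v\in M$.

Let $(v_h)_{h\in N}$ be the Fourier coefficients of $v$. The equation $\alpha^k(g)v=vg$ shows that they are constant on each twisted conjugacy class $\{\alpha^k(g)hg^{-1}:g\in N\}$. They are square summable, so the class of some $h$ is finite. The subgroup $\{g:\alpha^k(g)h=hg\}$ then has finite index, and it equals $N$ by Lemma \ref{lem:simple}. Thus $\alpha^k$ is an inner automorphism of $N$, and $k=0$.

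Given a finite subset of $rIr$ that contains $r$, there is $w\in N$ such that $\Ad(uw)$ is close to $\beta$ on this set. In particular $uw$ almost commutes with $r$, so $ruwr$ is close to a unitary of $rIr$. Hence $\beta$ is approximately inner, and Theorem \ref{thm:known}(iii) applies.
\end{proof}

We now transfer the towers from the corners to $I$ itself. Let $I_\omega$ be the norm ultrapower of $I$.

\begin{lemma}\label{lem:towers}
Let $X\subseteq I_\omega$ be finite and let $\ell\geq2$. There are pairwise orthogonal projections $e_0,\dots,e_{\ell-1},f_0,\dots,f_\ell\in I_\omega$ that commute with $X$, whose sum acts as a unit on $X$, and such that for all $x\in X$, $i<\ell-1$ and $j<\ell$,
\begin{equation*}
\alpha(e_i)x=e_{i+1}x,\qquad\alpha(f_j)x=f_{j+1}x,\qquad\alpha(e_{\ell-1}+f_\ell)x=(e_0+f_0)x.
\end{equation*}
\end{lemma}
\begin{proof}
It suffices to satisfy these conditions to within an arbitrarily small error for a finite set $X\subseteq I$. By real rank zero we may assume that $X\subseteq dId$ for a non-zero projection $d\in I$.

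Choose a projection $r\geq d$ in $I$ with $\|\alpha(r)d-d\|$ small. There is a unitary $u_1\in C^*(N)$ close to $1$ with $u_1\alpha(r)u_1^*\geq d$. By cancellation there is a unitary $u_2\in C^*(N)$, with $u_2d=du_2=d$, that conjugates $u_1\alpha(r)u_1^*$ to $r$. So $u=u_2u_1$ satisfies $u\alpha(r)u^*=r$ and $ud\approx d\approx du$.

By Lemma \ref{lem:outer} there are approximate Rokhlin towers for $\beta=\Ad u\circ\alpha$ that sum to $r$ and almost commute with $X\cup\beta^{-1}(X)$. For each projection $e$ of these towers and each $x\in X$,
\begin{equation*}
\alpha(e)x=u^*\beta(e)ux\approx u^*\beta(e)x\approx u^*x\beta(e)\approx x\beta(e)\approx\beta(e)x.
\end{equation*}
So these towers have the required properties.
\end{proof}

\begin{lemma}\label{lem:berg}
For every projection $p_0\in I$ and every $\varepsilon>0$ there is a projection $q\in I$ with $\|qp_0-p_0\|<\varepsilon$ and $\|\alpha(q)-q\|<\varepsilon$.
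\end{lemma}
\begin{proof}
Choose $\ell\geq2$ with $8/(\ell-1)<\varepsilon$. Since $I$ has an approximate unit of projections, any finite set of projections in $I_\omega$ lies under a single projection of $I_\omega$. Choose a projection $d\in I_\omega$ above $\alpha^{-i}(p_0)$ for $0\leq i\leq\ell$. Then choose a projection $b\in I_\omega$ above $d$, $\alpha^\ell(d)$ and $\alpha^{\ell+1}(d)$.

The projections $b$, $\alpha^{-\ell}(b)$ and $\alpha^{-\ell-1}(b)$ are equivalent, and they all dominate $d$. Apply Lemma \ref{lem:path} to representing sequences. This gives $8$-Lipschitz paths $\gamma$ and $\gamma'$ of projections above $d$, from $b$ to $\alpha^{-\ell}(b)$ and from $b$ to $\alpha^{-\ell-1}(b)$ respectively. Put
\begin{equation*}
q_i=\alpha^i\big(\gamma(\tfrac i{\ell-1})\big)\quad(0\leq i\leq\ell-1),\qquad q'_j=\alpha^j\big(\gamma'(\tfrac j\ell)\big)\quad(0\leq j\leq\ell).
\end{equation*}
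All of these projections dominate $p_0$, and
\begin{equation*}
q_0=q_0'=\alpha(q_{\ell-1})=\alpha(q'_\ell)=b.
\end{equation*}
Moreover $\|\alpha(q_i)-q_{i+1}\|$ and $\|\alpha(q'_j)-q'_{j+1}\|$ are at most $8/(\ell-1)$.

Apply Lemma \ref{lem:towers} to the set consisting of $p_0$, the $q_i$, the $q'_j$ and their images under $\alpha$. Then $q=\sum_ie_iq_i+\sum_jf_jq'_j$ is a projection above $p_0$, and
\begin{equation*}
\alpha(q)-q=\sum_{i<\ell-1}e_{i+1}\big(\alpha(q_i)-q_{i+1}\big)+\sum_{j<\ell}f_{j+1}\big(\alpha(q'_j)-q'_{j+1}\big).
\end{equation*}
The summands lie in orthogonal corners, so $\|\alpha(q)-q\|<\varepsilon$. Lift $q$ to a sequence of projections in $I$ and take a suitable term.
\end{proof}

\begin{theorem}\label{thm:dr}
Let $N$ be a rich group, and let $\alpha$ be a locally inner automorphism of $N$ with no non-zero inner power. Then $\dr(C^*(N\rtimes_\alpha\Z))=1$.
\end{theorem}
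\begin{proof}
Let $G=N\rtimes_\alpha\Z$, and let $J=I\rtimes_\alpha\Z$ be the ideal in (\ref{eq:ext}). The projection $p$ is full in $J$, and $pJp\cong B\rtimes_\beta\Z$ with $\beta$ as in Lemma \ref{lem:outer}. By Theorem \ref{thm:known}(ii) we have $pJp\in\mathcal{C}$. Theorems \ref{thm:known}(i) and \ref{thm:KW} now give $\dr(J)\leq1$.

By Lemma \ref{lem:berg}, $I$ has an approximate unit of projections $(q_n)$ with $\|\alpha(q_n)-q_n\|\to0$. After passing to a subsequence and perturbing, we may take it to be increasing. It is also an approximate unit for $J$. It asymptotically commutes with $C^*(N)=I+\C1$ and with the unitary that implements $\alpha$, so it is quasicentral in $C^*(G)$. By Theorem \ref{thm:KW},
\begin{equation*}
\dr(C^*(G))=\max\{\dr(J),\dr(C(\T))\}=1.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm:main}
Let $H_1$ be a finitely generated, residually finite, amenable group. Then $[H_1,H_1]$ embeds in a finitely generated amenable group $G$ that contains a copy of every finite group and satisfies
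\begin{equation*}
\dr(C^*(G))=1.
\end{equation*}
If $H_1$ is elementary amenable, then so is $G$. If $H_1$ is finite, then $G$ is (locally finite)-by-cyclic.
\end{theorem}
\begin{proof}
Take $Q_0$ from Lemma \ref{lem:seed} and $G=N\rtimes_\alpha\Z$ from Theorem \ref{thm:groups}, and apply Theorem \ref{thm:dr}. The finite groups are supplied by (R2). If $H_1$ is elementary amenable or finite, then so is every $Q_n$. Since each finitely generated subgroup of $N$ embeds in some $Q_n$, the group $N$ is then elementary amenable or locally finite, respectively.
\end{proof}

\subsection{Application to the conjecture of Eckhardt and Wu}
A group that contains every finite group is not virtually solvable, so the groups of Theorem \ref{thm:main} are not virtually nilpotent.

\begin{corollary}\label{cor:conj}
Conjecture B of \cite{EW} is false. More precisely:
\begin{enumerate}
\item[(i)] There is a finitely generated (locally finite)-by-cyclic group that is not virtually nilpotent and whose C*-algebra has decomposition rank one.
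\item[(ii)] Every finitely generated, residually finite solvable group $H$ embeds in a finitely generated elementary amenable group whose C*-algebra has decomposition rank one.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take $H_1$ trivial in Theorem \ref{thm:main}.

For (ii) we follow \cite{NN}. Let $H_1$ be the subgroup of the unrestricted wreath product $H^\Z\rtimes\Z$ generated by the shift and the functions $f_x(n)=x^n$, where $x$ runs over a finite generating set of $H$. The constant function $f_x(n+1)f_x(n)^{-1}=x$ is a commutator in $H_1$, so $H$ embeds in $[H_1,H_1]$. The group $H_1$ is finitely generated and solvable.

If $P$ is a finite quotient of $H$, then the $f_x$ become periodic in $P^\Z$. So the image of $H_1$ in $P^\Z\rtimes\Z$ is virtually cyclic. These images separate the points of $H_1$, so $H_1$ is residually finite. Theorem \ref{thm:main} applies.
\end{proof}

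Part (ii) covers all polycyclic groups and all finitely generated metabelian groups. The case $H=\Z\wr\Z$ deserves mention. The algebra $C^*(\Z\wr\Z)$ has infinite nuclear dimension, as observed in \cite{EM} on the basis of \cite{GK}. So a finitely generated elementary amenable group of decomposition rank one can have a finitely generated subgroup of infinite nuclear dimension. Such a group has infinite Hirsch length. It therefore also contradicts the implication in \cite[Conjecture A]{EW} from finite nuclear dimension to finite Hirsch length.

\section{Questions and Comments}
Decomposition rank passes to quotients of groups, and Corollary \ref{cor:conj} shows how badly it fails to pass to subgroups. Our groups have small decomposition rank because they have so few quotients: the augmentation ideal of $C^*(N)$ is simple. Nothing of this kind is possible for a solvable group. In particular we do not answer the question of Eckhardt and McKenney \cite{EM} on the decomposition rank of polycyclic groups.

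\begin{question}
Does the conjecture of Eckhardt and Wu hold for finitely generated solvable groups?
\end{question}

Natural test cases are the strongly quasidiagonal polycyclic groups of \cite{E15} and the group $\Z[1/6]\rtimes\Z^2$.

The groups $G$ are built by imposing infinitely many relations, and the proofs in Section \ref{sec:ideal} rely on their finite subgroups.

\begin{question}
Is there a finitely presented counterexample? Is there a torsion free one?
\end{question}

Residual finiteness entered our construction through the quotients $F_n$. The passage to a commutator subgroup was needed to make $Q_0$ perfect. We do not know whether either restriction is necessary.

\begin{question}
Does every finitely generated elementary amenable group embed in one whose C*-algebra has finite decomposition rank?
\end{question}

\end{document}
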